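\documentclass[12pt]{amsart}
\usepackage{url,hyperref,amsmath,amsthm,amssymb,mathtools}
\usepackage[margin=1.25in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{question}[subsection]{Question}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{remark}[subsection]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\G}{\mathfrak{G}}
\newcommand{\Kp}{\mathcal{K}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\norm}[1]{\| #1 \|}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Strong quasidiagonality and groups of intermediate growth}
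\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We prove that every unitary representation of the first Grigorchuk
  group is quasidiagonal. The same holds for the Bartholdi--Erschler
  wreath products of this group with finite abelian groups. In
  contrast, adjoining one involution to the Grigorchuk group produces a
  group of intermediate growth whose C*-algebra has a non-finite
  quotient. This answers a question of Carri\'on, Dadarlat and Eckhardt
  about supramenable groups. The new group has a strongly quasidiagonal
  subgroup of index two, so strong quasidiagonality is not a
  commensurability invariant.
\end{abstract}

\maketitle

\section{Introduction}

Rosenberg proved in the appendix to \cite{Hadwin87} that a discrete
group with a quasidiagonal reduced C*-algebra is amenable. The converse
is a theorem of Tikuisis, White and Winter \cite{TWW17}. These results
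settle the matter for the regular representation. Hadwin's question of
which groups are \emph{strongly quasidiagonal}, meaning that all of
their unitary representations are quasidiagonal, is much less well
understood.

The classical examples suggest a connection with growth. Finitely
generated groups of polynomial growth are strongly quasidiagonal
\cite{Eckhardt14,EGM19}. Carri\'on, Dadarlat and Eckhardt \cite{CDE13}
showed that many wreath products, including the lamplighter group, are
not. A group $\Z^d\rtimes\Z$ is strongly quasidiagonal exactly when it
has polynomial growth, although some groups $\Z^3\rtimes\Z^2$ of
exponential growth are strongly quasidiagonal as well
\cite{Eckhardt15}. The obstruction in \cite{CDE13} is a proper
isometry, obtained from a set that a group element of infinite order
maps properly into itself. That paper closes by asking whether every
countable supramenable group has a (strongly) quasidiagonal C*-algebra.
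The version without the word ``strongly'' is covered by \cite{TWW17},
and Moradi \cite{Moradi26} has recently obtained inner quasidiagonality
for amenable groups.

Groups of subexponential growth are supramenable \cite{Rosenblatt74}, so
the natural test cases for the strong version are the torsion groups of
intermediate growth. The first of these is the Grigorchuk group $\G$. To
our knowledge the question had not been decided for $\G$ itself.

We prove three results. First, $\G$ is strongly quasidiagonal. So is the
permutational wreath product $\Lambda\wr_X\G$ of Bartholdi and Erschler
\cite{BE12}, for every finite abelian group $\Lambda$
(Theorem~\ref{thm:main}). Second, the question of \cite{CDE13} has a
negative answer: there is a $2$-group $W$ of intermediate growth,
generated by $\G$ and one more involution, such that $C^*(W)$ has a
non-finite quotient (Theorem~\ref{thm:W}). Third, $W$ has a strongly
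quasidiagonal subgroup of index two (Corollary~\ref{cor:index}). The
proofs use neither the universal coefficient theorem nor classification
theory. They do not address the more general problem recalled in
\cite{CDE13}, whether all separable, stably finite, nuclear C*-algebras
are quasidiagonal.

\subsection{Organization of the paper}

Section~\ref{sec:example} introduces the groups and constructs $W$. The
Schreier graph of $\G$ on the orbit $X$ is a ray, and the additional
involution supplies an orientation of this ray.

Section~\ref{sec:positive} proves the positive result in three steps. In
Section~\ref{subsec:sparse} we show that norms in an irreducible
representation are approximated by norms in \emph{sparse}
representations weakly contained in it. In a sparse representation, many
of the subgroups supported on subtrees act through finite groups. In
Section~\ref{subsec:models} we use these subtrees to separate the two
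ends of a finite Schreier graph, and we truncate the representation
independently at each end. In Section~\ref{subsec:projections} we turn
the resulting matrix approximations into almost invariant projections.

\subsection{Some consequences}

Every quotient of $C^*(\G)$ is quasidiagonal, and hence stably finite.
For every unitary representation $\pi$ of $\G$, all Fredholm operators
in $\pi(C^*(\G))$ have index zero. The same statements hold for
$\Z/2\Z\wr_X\G$, in contrast with the wreath products of \cite{CDE13}.

Corollary~\ref{cor:index} restricts the form that an answer to Hadwin's
question can take. No condition invariant under commensurability can
characterize strong quasidiagonality, even among finitely generated
torsion groups of subexponential growth. In particular, no condition on
growth or on the quasi-isometry class can do so. Thus the passage from
nilpotent to virtually nilpotent groups is not an instance of a general
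permanence property.

\subsection{Definitions and notation}

Groups are countable and discrete, Hilbert spaces are separable, and
group representations are unitary. We identify a representation of a
group with the corresponding representation of its full C*-algebra. We
abbreviate ``unital completely positive'' to u.c.p.

\begin{definition}
  A separable set $\Omega\subset B(H)$ is \emph{quasidiagonal} if some
  sequence of finite rank projections $P_n$ increases strongly to $1$
  and satisfies $\norm{[P_n,x]}\to0$ for all $x\in\Omega$. A
  representation is quasidiagonal if its image is. A separable
  C*-algebra is \emph{quasidiagonal} if it has a faithful quasidiagonal
  representation, and \emph{strongly quasidiagonal} if all of its
  representations are quasidiagonal.
\end{definition}

Proofs of the following results can also be found in
\cite[Chapter~7]{BO08} and \cite[Section~II.5]{Davidson96}.

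\begin{theorem}[Voiculescu \cite{Voiculescu76,Voiculescu91}]
  \label{thm:V}
  Let $A\subset B(H)$ be a separable C*-algebra containing $1_H$.
  \begin{enumerate}
  \item[(i)] $A$ is a quasidiagonal C*-algebra if and only if there are
    u.c.p.\ maps $A\to M_{k_n}(\C)$ that are asymptotically
    multiplicative and asymptotically isometric.
  \item[(ii)] If this holds and $A\cap\Kp(H)=0$, then $A$ is a
    quasidiagonal set.
  \item[(iii)] Every unital representation of $A$ is approximately
    unitarily equivalent to a direct sum of irreducible representations.
  \item[(iv)] A u.c.p.\ map $A\to M_k(\C)$ vanishing on $A\cap\Kp(H)$ is
    a point-norm limit of maps $x\mapsto V^*xV$, where
    $V\colon\C^k\to H$ is an isometry. The range of $V$ may be taken
    orthogonal to any given finite dimensional subspace.
  \end{enumerate}
\end{theorem}

We write $\prec$ for weak containment and $\sim$ for weak equivalence;
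see \cite[Appendix~F]{BHV08}. Both are preserved by induction and
restriction. A representation is weakly equivalent to the set of
irreducible representations weakly contained in it. An irreducible
representation weakly contained in a finite direct sum is weakly
contained in one of the summands.

We also use Clifford's theorem. If $\pi$ is irreducible and $N$ is a
normal subgroup of finite index, then $\pi|_N$ is a finite direct sum of
irreducible representations, its \emph{constituents}. They form a single
conjugacy class, and $\pi$ is contained in the representation induced
from any one of them.

\section{A supramenable group that is not strongly quasidiagonal}
\label{sec:example}

\subsection{The Grigorchuk group and its wreath products}

Let $T_n=\{0,1\}^n$ be the $n$th level of the binary tree. We write
$w\geq v$, and say that $w$ is \emph{below} $v$, if $v$ is a prefix of
$w$. The group $\G$ is generated by four tree automorphisms. The
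automorphism $a$ changes the first digit, and
\[
b=(a,c),\qquad c=(a,d),\qquad d=(1,b).
\]
Here $g=(g_0,g_1)$ means that $g(jy)=jg_j(y)$ for $j=0,1$. In general
the \emph{section} $g|_w$ is defined by $g(wy)=g(w)\,g|_w(y)$. Let $X$
be the set of infinite binary sequences with finitely many zeros, and
let $x_0=111\cdots$.

We need the following standard facts; see \cite{Grigorchuk84} and
\cite[Chapter~VIII]{Harpe00}. The group $\G$ is a residually finite
$2$-group of intermediate growth, and $\{1,b,c,d\}$ is a Klein four
group. The actions of $\G$ on each $T_n$ and on $X$ are transitive. The
map $g\mapsto g|_w$ sends the stabilizer of $w$ onto $\G$. The normal
closure $K$ of $(ab)^2$ has finite index, and it contains $(k_0,k_1)$
whenever $k_0,k_1\in K$.

For a finite group $\Lambda$ set
$\Lambda\wr_X\G=\big(\bigoplus_X\Lambda\big)\rtimes\G$.

\begin{theorem}[Bartholdi--Erschler \cite{BE12}]
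  \label{thm:BE}
  For finite $\Lambda$, the finitely generated group $\Lambda\wr_X\G$
  has growth at most $\exp(Cn^\alpha)$, where $\alpha\approx0.7674$.
\end{theorem}

\subsection{Orienting the Schreier graph}

Regard $\G$ as a group of permutation operators on $\ell^2X$. Call
$x\in X$ even or odd according to its number of zeros. Let $\omega$ be
the diagonal operator equal to $1$ at even points and to $-1$ at odd
points, and define
\[
W=\langle a,b,c,d,\omega\rangle\subset U(\ell^2X).
\]
The involution $(b+c+d-1)/2$ used below is familiar from the spectral
theory of $\G$; see for instance \cite{GY17}. Oriented Schreier graphs
of $\G$ appear in the work of Matte Bon \cite{MatteBon15}. The point
here is that the orientation can be put inside the group while keeping
the growth subexponential.

\begin{theorem}
  \label{thm:W}
  The group $W$ is a $2$-group of intermediate growth, and the
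  C*-algebra it generates on $\ell^2X$ contains a proper isometry.
  Thus $W$ is supramenable and is not strongly quasidiagonal.

  Moreover, $W=W_0\langle\omega\rangle$ for a normal subgroup $W_0$
  which is a quotient of $\Lambda\wr_X\G$, with $\Lambda$ finite
  abelian.
\end{theorem}

\begin{proof}
  Each of $a,b,c,d$ changes at most one digit of a given sequence.
  Therefore
  \begin{equation}
    \label{eq:omega}
    \omega a\omega=-a,\qquad \omega s\omega=s\chi_s
    \quad(s=b,c,d),
  \end{equation}
  where $\chi_s$ is the diagonal operator equal to $1$ at the fixed
  points of $s$ and to $-1$ elsewhere. Let
  $\Lambda=\langle-1,\chi_b,\chi_c,\chi_d\rangle$, a finite abelian
  subgroup of $W$, and let $W_0=\langle\G,\Lambda\rangle$. By
  \eqref{eq:omega}, $\omega$ normalizes $W_0$. Hence
  $W=W_0\langle\omega\rangle$.

  Whether $s\in\{b,c,d\}$ fixes $x$ depends only on the length of the
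  common prefix of $x$ and $x_0$. This length is preserved by the
  stabilizer of $x_0$ in $\G$, so the stabilizer commutes with
  $\Lambda$. We may therefore send the copy of $\lambda\in\Lambda$ at
  the point $gx_0$ to $g\lambda g^{-1}$. These operators are diagonal,
  so they commute with one another. This defines a surjection
  $\Lambda\wr_X\G\to W_0$.

  By Theorem~\ref{thm:BE}, $W_0$ and its finite extension $W$ have
  subexponential growth. Their growth is superpolynomial because they
  contain $\G$. Also, $W$ is an extension of a group of diagonal sign
  matrices by $\G$, so it is a $2$-group.

  Let $t$ be the involution of $X$ that fixes $x_0$ and otherwise
  changes the digit following the first zero. If $x\neq x_0$, then two
  of $b,c,d$ send $x$ to $t(x)$ and the third fixes $x$. All three fix
  $x_0$. As operators, then,
  \[
  t=\tfrac12(b+c+d-1).
  \]
  Now $a$ maps the even points bijectively onto the odd points, and $t$
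  maps the odd points bijectively onto the even points other than $x_0$.
  Let $P=(1+\omega)/2$. It follows that $taP+(1-P)$ is an isometry whose
  range is the orthogonal complement of $\delta_{x_0}$.
\end{proof}

\section{Strong quasidiagonality and the Grigorchuk group}
\label{sec:positive}

Throughout this section $\Lambda$ is a finite abelian group, possibly
trivial, and
\[
L=\bigoplus_X\Lambda,\qquad \Gamma=L\rtimes\G,\qquad N=L\rtimes K.
\]
The groups $\Gamma$ and $N$ are finitely generated amenable torsion
groups.

\begin{theorem}
  \label{thm:main}
  The C*-algebra $C^*(\Gamma)$ is strongly quasidiagonal. In particular,
  so is the C*-algebra of the Grigorchuk group.
\end{theorem}

We first set up notation. The group $\Gamma$ acts on the tree through
$\G$. It acts faithfully on $X\times\Lambda$ by
$\ell g\,(x,\lambda)=(gx,\ell(gx)\lambda)$. Identifying $wX\times\Lambda$
with $X\times\Lambda$, we obtain sections $g|_w\in\Gamma$ for
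$g\in\Gamma$, and hence embeddings $\Gamma\subset\Gamma\wr\Sym(T_m)$.

For $\Delta\leq\Gamma$, let $\Delta_w$ be the copy of $\Delta$ that acts
on $wX\times\Lambda$ and fixes all other points. Then $K_w\leq K$ and
$N_w\leq N$. If $\Delta$ is normal in $\Gamma$, then
$g\Delta_wg^{-1}=\Delta_{g(w)}$ for $g\in\Gamma$. In particular,
\[
N^{(m)}=\prod_{w\in T_m}N_w
\]
is a normal subgroup of finite index in $\Gamma$.

Let $B=\{1,b,c,d\}\times\Lambda$, with $\Lambda$ placed at $x_0$. This
is a finite abelian group. We use the symmetric generating set
$\Sigma=B\cup\{a\}$ of $\Gamma$, and write $|g|$ for word length and
$\gamma(R)$ for the size of the ball of radius $R$.

\begin{lemma}
  \label{lem:path}
  \begin{enumerate}
  \item[(i)] For $m\geq1$ the set $T_m$ can be arranged as a path, with
    left end $1^m$ and right end $1^{m-1}0$, so that each $s\in\Sigma$
    moves each vertex by at most one step. The section $s|_w$ lies in
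    $B$ at the left end, lies in $\langle a\rangle$ at the right end,
    and is trivial elsewhere.
  \item[(ii)] For $u\in T_3$, the set $uX$ lies in a single $K$-orbit.
  \end{enumerate}
\end{lemma}

\begin{proof}
  (i) Join two words if they differ just in the first digit, or just in
  the digit following the first zero. Each generator moves a word by at
  most one edge, so the graph is connected by transitivity. The words
  $1^m$ and $1^{m-1}0$ have degree one and all others have degree two.
  The claim about sections follows from the defining recursion.

  (ii) For $u\in T_n$, the group $\{k|_u:k\in K,\ k(u)=u\}$ is normal in
  $\G$ and depends only on $n$. Call it $J_n$. Since $(ab)^2=(ca,ac)$,
  we have $ac\in J_1$. Thus $\G/J_1$ is abelian, and $J_1$ contains both
  $(ab)^2$ and $(ad)^2=(b,b)$. It follows that $J_2$ contains $ac$ and
  $b$, and therefore also $(ad)^2$. Taking sections of $b$ and $(ad)^2$
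  gives $a,c,b\in J_3$. So $J_3=\G$, which is transitive on $X$.
\end{proof}

\subsection{Reduction to sparse representations}
\label{subsec:sparse}

Let $v\in T_n$, let $m\geq n$, and let $N'\leq N$ be a normal subgroup
of finite index in $\Gamma$. Set
\[
\mathcal R(v,m,N')=\bigg\{\prod_{w\in T_m,\ w\geq v}(1-k_w)
: k_w\in N'_w\bigg\}\subset\C[N_v].
\]

\begin{definition}
  A representation of a subgroup $\Delta\leq\Gamma$ \emph{has a hole
  below $v$} if it annihilates some set
  $\mathcal R(v,m,N')\subset\C[\Delta]$. It is \emph{$n$-porous} if it
  has a hole below every $v\in T_n$.
\end{definition}

We record three observations.
\begin{itemize}
\item[(H1)] A pair $(m,N')$ witnessing a hole can be replaced by
  $(m',N'')$, for any $m'\geq m$ and any sufficiently small $N''$.
  Indeed, it suffices that $N''_w\leq N'$ for $w\in T_{m'-m}$. So
  finitely many holes have a common witnessing pair. Having a hole below
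  $v$ passes to finite direct sums and to weakly contained
  representations.
\item[(H2)] We have $g\mathcal R(v,m,N')g^{-1}=\mathcal R(g(v),m,N')$.
  Hence an $n$-porous representation of a subgroup containing some
  $N^{(m)}$ induces to an $n$-porous representation of $\Gamma$.
\item[(H3)] An irreducible representation of $N^{(m)}$ annihilates
  $\mathcal R(v,m,N')$ if and only if it is trivial on $N'_w$ for some
  $w\in T_m$ below $v$. Indeed, the fixed space of each $N'_w$ is
  invariant. If all these spaces are zero, the $k_w$ can be chosen one
  at a time so that the product does not kill a given nonzero vector.
\end{itemize}

The proof of the next lemma uses commuting conjugates in the way that is
customary for branch groups. Compare the treatment of confined subgroups
in \cite{LBMB23}.

\begin{lemma}
  \label{lem:porous}
  For every $n$, every irreducible representation $\pi$ of $\Gamma$ is
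  weakly equivalent to a set of $n$-porous representations.
\end{lemma}

\begin{proof}
  For a constituent $\sigma$ of $\pi|_{N^{(n)}}$, let $S(\sigma)$ be the
  set of $v\in T_n$ below which $\sigma$ has no hole. These sets form a
  $\Gamma$-orbit. Fix one of them, $S$, and let $\Gamma_S$ be its
  setwise stabilizer. Then $\pi=\Ind_{\Gamma_S}^\Gamma\pi_S$, where
  $\pi_S$ acts on the sum of the constituents with $S(\sigma)=S$. By
  (H1), $\pi_S$ has a hole below every $v\in T_n\setminus S$.

  We claim that
  \begin{equation}
    \label{eq:nofixed}
    \parbox{0.8\textwidth}{if $w\geq v\in S$, then no finite index
      subgroup of $N_w$ fixes a nonzero vector of $\pi_S$.}
  \end{equation}
  Otherwise some $N'_w$, with $w\in T_m$, fixes a nonzero vector of a
  constituent $\sigma$ with $S(\sigma)=S$. Then one constituent of
  $\sigma|_{N^{(m)}}$ is trivial on $N'_w$. The others are conjugate to
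  it under $N^{(n)}$, which fixes $v$. So all of them annihilate
  $\mathcal R(v,m,N')$, contrary to $v\in S$.

  Let $M$ be the normal subgroup of $\Gamma_S$ consisting of the
  elements that fix every vertex below $S$. Then $M=L_S\times M'$. Here
  $L_S=\prod_{v\in S}L_v$, and $M'$ consists of the elements acting
  trivially on $vX\times\Lambda$ for all $v\in S$.

  \emph{Step 1: $\pi\sim\Ind_M^\Gamma(\pi_S|_M)$.} Amenability gives
  $\pi_S\prec\Ind_M^{\Gamma_S}(\pi_S|_M)$. Let
  $E\colon C^*(\Gamma_S)\to C^*(M)$ be the canonical expectation. The
  matrix entries of $f$ in the induced representation have the form
  $\pi_S(E(gfh))$ with $g,h\in\Gamma_S$. For the reverse containment it
  therefore suffices to prove
  \begin{equation}
    \label{eq:expectation}
    \norm{\pi_S(E(f))}\leq\norm{\pi_S(f)}
    \qquad(f\in\C[\Gamma_S]).
  \end{equation}

  Each $g\in F=\supp f\setminus M$ moves every point of a nonempty open
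  set of infinite sequences below $S$. We can thus choose vertices $w_g$
  below $S$, all on one deep level, such that the $2|F|$ vertices
  $w_g,g(w_g)$ are distinct. The $L_S$-components of the elements of
  $\supp f\cap M$ are supported on finitely many points of $X$. We
  choose the vertices so that none of them is a prefix of such a point.
  Then $E(f)$ commutes with $N_w$ for each of these $2|F|$ vertices $w$.

  Pick involutions $k_g\in K_{w_g}$ and consider the projection
  \[
  p=\prod_{g\in F}\frac{1+k_g}{2}\cdot\frac{1-gk_gg^{-1}}{2}.
  \]
  Since $g(1+k_g)=(1+gk_gg^{-1})g$, we have $pgp=0$ for $g\in F$. Hence
  $pfp=E(f)p$.

  Suppose that $w$ is below $S$ and that $k\in N_w$ moves a vertex
  $u\geq w$. Then $k$ cannot act as a scalar on a nonzero
  $N_w$-invariant subspace of $\pi_S$. If it did, each $h\in N_u$ would
  act there in the same way as $khk^{-1}\in N_{k(u)}$, which commutes
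  with $N_u$. So $N_u$ would act through an abelian quotient. This
  quotient is finite because $N$ is a finitely generated torsion group,
  which contradicts \eqref{eq:nofixed}.

  Let $H_0$ be any nonzero spectral subspace of $|\pi_S(E(f))|$. It is
  invariant under the $2|F|$ commuting groups $N_w$. Apply the factors
  of $p$ to $H_0$ one at a time. At each stage the resulting subspace is
  nonzero, by the preceding paragraph, and is invariant under the
  remaining groups. Thus $\pi_S(p)H_0$ is a nonzero subspace of $H_0$.
  Consequently $\norm{\pi_S(E(f)p)}=\norm{\pi_S(E(f))}$, and
  \eqref{eq:expectation} follows.

  \emph{Step 2: a dense set of representations of $M$.} Let
  $\mathcal S$ be the closed set of irreducible representations weakly
  contained in $\pi_S|_M$. Its members have the form $\chi\otimes\mu$,
  with $\chi$ a character of $L_S$ and $\mu$ a representation of $M'$.
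  View $\chi$ as a coloring of $\bigcup_{v\in S}vX$ by the finite set
  $\widehat\Lambda$. Call $\chi\otimes\mu$ \emph{good} if for each
  $v\in S$ there is $u_v\geq v$ such that $\chi$ is constant on $u_vX$.
  We show that the good members are dense in $\mathcal S$.

  Fix $\chi\otimes\mu\in\mathcal S$ and a finite set $D_0\subset X$. A
  finite union of nowhere dense sets is nowhere dense. So for $v\in S$
  there is $u_v\geq v$ such that $u_vX$ misses $D_0$ and some color
  $\kappa_v$ is dense in $u_vX$. Let $\chi'$ equal $\kappa_v$ on each
  $u_vX$ and equal $\chi$ elsewhere.

  Given a finite set $D\subset u_vX$, choose distinct prefixes
  $w_x\geq u_v$ of the points $x\in D$, all on one level. By
  Lemma~\ref{lem:path}(ii), the $K_{w_x}$-orbit of $x$ is open in $X$.
  It therefore contains a point of color $\kappa_v$. Taking a product
  over $x$, we find $k\in K_{u_v}$ with $\chi(kx)=\kappa_v$ for all
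  $x\in D$. Hence $\chi'$ lies in the closure of the orbit of $\chi$
  under $\prod_vK_{u_v}$. This group preserves $\mathcal S$ and commutes
  with $M'$. So $\chi'\otimes\mu\in\mathcal S$. It is good, and $\chi'$
  agrees with $\chi$ on $D_0$. This proves density.

  \emph{Step 3: porous representations.} By Steps 1 and 2, it remains to
  show that $\Ind_M^\Gamma(\chi\otimes\mu)$ is weakly equivalent to a
  set of $n$-porous representations whenever
  $\chi\otimes\mu\in\mathcal S$ is good. Take all the $u_v$ on one level
  $T_m$, $m\geq n$, and put $Q=\prod_{v\in S}K_{u_v}$.

  The group $Q$ meets $M$ trivially, fixes $\chi$ and commutes with
  $M'$. So $\chi\otimes\mu$ extends to a representation $\theta_0$ of
  $M\rtimes Q$ that is trivial on $Q$. We have
  $\Ind_M^{MQ}(\chi\otimes\mu)=\theta_0\otimes\lambda_Q$, where
  $\lambda_Q$ is the regular representation. Since $Q$ is amenable and
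  residually finite, $\lambda_Q$ is weakly equivalent to the set of
  regular representations $\lambda_{\bar Q}$ of its finite quotients. It
  suffices to show that each $\theta=\theta_0\otimes\lambda_{\bar Q}$
  induces to an $n$-porous representation of $\Gamma$.

  For $v\in S$ the group $\theta(N_{u_v})$ is finite. For
  $v\in T_n\setminus S$ we have $N_v\leq M'$ and
  $\theta|_{N_v}\prec\pi_S|_{N_v}$, so $\theta$ has a hole below $v$.
  Let $Q'$ be the product of the $K_w$ over all $w\in T_m$ below $S$
  other than the $u_v$. The group $\Delta=Q'MQ$ contains $N^{(m)}$.
  Moreover, $Q'$ commutes with $N_{u_v}$ for $v\in S$ and with $N_v$ for
  $v\notin S$. On each of these groups, $\Ind_{MQ}^\Delta\theta$ is
  therefore a multiple of $\theta$. So it is $n$-porous, and (H2)
  finishes the proof.
\end{proof}

\begin{definition}
  An irreducible representation $\pi$ of $\Gamma$ is \emph{$r$-sparse}
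  if there is a level $m\geq1$ with the following property. For any
  constituents $\sigma_1,\dots,\sigma_r$ of $\pi|_{N^{(m)}}$, there is
  $z\in T_m$ such that all the groups $\sigma_j(N_z)$ are finite.
\end{definition}

If $\pi$ is $r$-sparse at level $m$, then so is every irreducible
$\pi'\prec\pi$. This is because each constituent of $\pi'$ is weakly
contained in a constituent of $\pi$.

\begin{proposition}
  \label{prop:sparse}
  Let $\pi$ be an irreducible representation of $\Gamma$, let $r\geq0$
  and let $f\in C^*(\Gamma)$. Then $\norm{\pi(f)}$ is the supremum of
  $\norm{\pi'(f)}$ over the $r$-sparse irreducible $\pi'\prec\pi$.
\end{proposition}

\begin{proof}
  We use induction on $r$, the case $r=0$ being trivial. For the
  inductive step we may assume that $\pi$ is $r$-sparse, say at level
  $n$. By Lemma~\ref{lem:porous} and (H1), $\norm{\pi(f)}$ is the
  supremum of $\norm{\pi'(f)}$ over the $n$-porous irreducible
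  $\pi'\prec\pi$. We check that any such $\pi'$ is $(r+1)$-sparse.

  Let $(m,N')$ witness all the holes of $\pi'$, and let
  $\sigma_1,\dots,\sigma_{r+1}$ be constituents of $\pi'|_{N^{(m)}}$.
  Each occurs in the restriction of a constituent at level $n$. So there
  is $v\in T_n$ with $\sigma_j(N_w)$ finite for all $j\leq r$ and all
  $w\in T_m$ below $v$. By (H3), $\sigma_{r+1}(N_w)$ is finite for one
  of these $w$.
\end{proof}

\subsection{Finite dimensional models}
\label{subsec:models}

We need two preliminary lemmas. The first is the familiar fact that
subexponential growth implies property~A (see \cite{Tu01}), in a form
that is uniform over Schreier graphs.

\begin{lemma}
  \label{lem:A}
  For every $\epsilon>0$ there is an integer $R$ with the following
  property. For any transitive $\Gamma$-set $Y$ there are nonnegative
  unit vectors $\zeta_i\in\ell^2Y$, $i\in Y$, such that $\zeta_i$ is
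  supported in the ball of radius $R$ about $i$ and
  $\norm{\zeta_{si}-\zeta_i}\leq\epsilon$ for $s\in\Sigma$.
\end{lemma}

\begin{proof}
  Let $F_i(y)=e^{-\delta d(i,y)}$ when $d(i,y)\leq R$, and $F_i(y)=0$
  otherwise. Then $\norm{F_i}\geq1$ and
  \[
  \norm{F_{si}-F_i}\leq(e^\delta-1)\norm{F_i}
  +e^{-\delta R}\gamma(R+1)^{1/2}.
  \]
  Choose $\delta$ small and then, using Theorem~\ref{thm:BE}, choose $R$
  large. Set $\zeta_i=F_i/\norm{F_i}$.
\end{proof}

The second lemma uses the incomparability theorem of Lorenz and Passman
\cite{LP79}: if $P\subset P'$ are prime ideals in a crossed product of a
ring $\mathcal A$ by a finite group, and
$P\cap\mathcal A=P'\cap\mathcal A$, then $P=P'$.

\begin{lemma}
  \label{lem:tensor}
  Let $\pi$ be an irreducible representation of $\Gamma$ and let
  $m\geq1$. There is an irreducible $\pi'\sim\pi$ such that every
  constituent of $\pi'|_{N^{(m)}}$ is a tensor product of irreducible
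  representations of the groups $N_w$.
\end{lemma}

\begin{proof}
  Let $\sigma$ be a constituent of $\pi|_{N^{(m)}}$. The algebras
  $A_w=\sigma(C^*(N_w))$ are nuclear and generate commuting factors.
  Hence they are prime, and they generate their minimal tensor product.
  Being separable and prime, each $A_w$ has a faithful irreducible
  representation $\sigma_w$. Then $\sigma'=\bigotimes_w\sigma_w$ is
  irreducible and $\sigma'\sim\sigma$.

  The representation $\Ind\sigma'$ is a finite sum of irreducible
  representations, and it weakly contains $\pi$. So $\pi\prec\pi'$ for
  one of its summands $\pi'$. The constituents of $\pi'$ are the
  conjugates of $\sigma'$, and these are tensor products. The kernels of
  $\pi$ and $\pi'$ are prime ideals with the same intersection with
  $C^*(N^{(m)})$. As a ring, $C^*(\Gamma)$ is a crossed product of
  $C^*(N^{(m)})$ by $\Gamma/N^{(m)}$. By incomparability the two kernels
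  coincide.
\end{proof}

The next proposition is the main step. Closing up a line by means of
reflections at its ends is reminiscent of Kumjian's proof that the flip
crossed product of a Bunce--Deddens algebra is AF \cite{Kumjian88}. For
$f\in\C[\Gamma]$ write $c(f)=1+\sum_g|f(g)|\,|g|$.

\begin{proposition}
  \label{prop:model}
  For every $\epsilon>0$ there is $r$ with the following property. Let
  $\pi$ be an $r$-sparse irreducible representation of $\Gamma$ on $H$,
  let $A=\pi(C^*(\Gamma))$, and let $f\in\C[\Gamma]$. Then there is a
  u.c.p.\ map $\Phi\colon A\to M_k(\C)$ such that
  \begin{enumerate}
  \item[(i)] $\Phi(\pi(s))$ is within $\epsilon$ of a unitary for each
    $s\in\Sigma$;
  \item[(ii)] $\norm{\Phi(\pi(f))}\geq\norm{\pi(f)}-c(f)\epsilon$;
  \item[(iii)] $\Tr\Phi(x)\leq\Tr x$ for every positive
    $x\in A\cap\Kp(H)$.
  \end{enumerate}
\end{proposition}

\begin{proof}
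  Take $R$ from Lemma~\ref{lem:A} and put $r=\gamma(R)$. Let $\pi$ be
  $r$-sparse at level $m$. We may replace $\pi$ by the representation
  given by Lemma~\ref{lem:tensor}. This affects neither sparseness nor
  (i) and (ii). It does not affect (iii) either. Indeed, if $A$ contains
  a nonzero compact operator, then it has only one faithful irreducible
  representation up to unitary equivalence.

  \emph{Step 1: the form of $\pi$.} Let $I$ be a finite
  $\Gamma$-invariant set of equivalence classes of irreducible
  representations of $N$, containing all tensor factors of the
  constituents of $\pi|_{N^{(m)}}$. Choose representatives
  $(\sigma_i,H_i)$ for $i\in I$. For $g\in\Gamma$ choose unitaries
  $u(g,i)\colon H_i\to H_{gi}$, with $u(1,i)=1$, such that
  \[
  u(g,i)\sigma_i(h)u(g,i)^*=\sigma_{gi}(ghg^{-1})\qquad(h\in N).
  \]
  By Schur's lemma, $u(g',gi)u(g,i)$ is a scalar multiple of $u(g'g,i)$.

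  The group $\Gamma$ acts on $I^{T_m}$ by $(g\bi)_{g(w)}=g|_w\bi_w$. The
  constituents of $\pi|_{N^{(m)}}$ are indexed by one orbit
  $Y\subset I^{T_m}$, and
  \[
  H=\bigoplus_{\bi\in Y}\bigg(\bigotimes_{w\in T_m}H_{\bi_w}\bigg)
  \otimes D_\bi
  \]
  with finite dimensional multiplicity spaces $D_\bi$. By Schur's lemma
  again, $\pi(g)$ maps the summand $\bi$ to the summand $g\bi$ by
  \begin{equation}
    \label{eq:form}
    \bigg(\bigotimes_{w\in T_m}u(g|_w,\bi_w)\bigg)\otimes\tau(g,\bi).
  \end{equation}
  Here the factor in position $w$ is sent to position $g(w)$, and
  $\tau(g,\bi)\colon D_\bi\to D_{g\bi}$ is a unitary.

  Choose finite dimensional subspaces $E_i\subset H_i$, with $E_i=H_i$
  when $H_i$ is finite dimensional. Take them so large that the
  projection $P_E$ onto
  $E=\bigoplus_\bi(\bigotimes_wE_{\bi_w})\otimes D_\bi$ satisfies
  \begin{equation}
    \label{eq:E}
    \norm{P_E\pi(f)P_E}\geq\norm{\pi(f)}-\epsilon.
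  \end{equation}

  \emph{Step 2: two truncations of the same size.} Let $I_\infty$ be the
  set of $i$ with $\dim H_i=\infty$. Let $F$ be one of the finite
  abelian groups $B$ and $\langle a\rangle$. We claim that for every
  sufficiently large multiple $d$ of $|B|$ there are subspaces
  \[
  E_i\subset E_i^F\subset H_i\qquad(i\in I_\infty)
  \]
  of dimension exactly $d$, with $u(g,i)E_i^F=E_{gi}^F$ for $g\in F$.

  Choose one $i$ in each $F$-orbit. Its stabilizer $F_i$ acts
  projectively on $H_i$. Since $F_i$ is finite abelian, all its
  irreducible projective representations with the given multiplier have
  the same dimension. This dimension divides $|F_i|$, and hence divides
  $|B|$. Start with a finite dimensional $F_i$-invariant subspace
  containing $u(g,i)^*E_{gi}$ for all $g\in F$. As $H_i$ is infinite
  dimensional, we can add irreducible summands until the dimension is
  $d$. Transporting this subspace around the orbit proves the claim.

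  Fix one $d$ that works for both groups. For $i\in I_\infty$ put
  $H_i'=E_i^B$, and let $\beta_i\colon H_i'\to H_i$ be the inclusion.
  Let $\alpha_i\colon H_i'\to H_i$ be an isometry onto
  $E_i^{\langle a\rangle}$ that is the identity on $E_i$. For
  $i\notin I_\infty$ put $H_i'=H_i$ and $\alpha_i=\beta_i=1$. There are
  then unique unitaries $u'(g,i)\colon H_i'\to H_{gi}'$, for
  $g\in\Sigma$, such that
  \begin{equation}
    \label{eq:intertwine}
    \begin{aligned}
      \beta_{gi}u'(g,i)&=u(g,i)\beta_i&&(g\in B),\\
      \alpha_{gi}u'(g,i)&=u(g,i)\alpha_i&&(g\in\langle a\rangle).
    \end{aligned}
  \end{equation}
  The two conditions overlap only at $g=1$, where both give $u'(1,i)=1$.

  Form the finite dimensional space
  \[
  H'=\bigoplus_{\bi\in Y}\bigg(\bigotimes_{w\in T_m}H'_{\bi_w}\bigg)
  \otimes D_\bi,
  \]
  which contains $E$. Sections of elements of $\Sigma$ lie in $\Sigma$.
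  So for $s\in\Sigma$ we can define a unitary $\rho(s)$ on $H'$ by
  formula \eqref{eq:form}, with $u'$ in place of $u$.

  \emph{Step 3: local embeddings.} Fix $y\in Y$, and let
  $Y_y\subset Y$ be the ball of radius $R$ about $y$. It has at most $r$
  elements. By sparseness there is $z\in T_m$ with
  $\bi_z\notin I_\infty$ for all $\bi\in Y_y$. For $\bi\in Y_y$ we
  define an isometry $J_y$ from the summand $\bi$ of $H'$ into the
  summand $\bi$ of $H$ as a tensor product. Use $\beta_{\bi_w}$ when $w$
  is to the left of $z$ on the path of Lemma~\ref{lem:path}. Use
  $\alpha_{\bi_w}$ when $w$ is to the right of $z$. Use the identity at
  $z$ and on $D_\bi$. On the remaining summands set $J_y=0$.

  We claim that if $s\in\Sigma$ and both $\bi$ and $s\bi$ lie in $Y_y$,
  then
  \begin{equation}
    \label{eq:local}
    \pi(s)J_y=J_y\rho(s)\quad\text{on the summand }\bi.
  \end{equation}
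  This can be checked one tensor factor at a time. There is nothing to
  check if $\bi_w\notin I_\infty$. If $\bi_w\in I_\infty$, then also
  $(s\bi)_{s(w)}\in I_\infty$, so neither $w$ nor $s(w)$ equals $z$.
  These two vertices are equal or adjacent, so they lie on the same side
  of $z$. If they lie to the left, then $w$ is not the right end of the
  path, and $s|_w\in B$. If they lie to the right, then $w$ is not the
  left end, and $s|_w\in\langle a\rangle$. In both cases
  \eqref{eq:intertwine} gives the required identity.

  \emph{Step 4: patching.} Take the vectors $\zeta_\bi$ of
  Lemma~\ref{lem:A}. Let $\varphi_y$ be the operator, on $H$ or on $H'$,
  that multiplies the summand $\bi$ by $\zeta_\bi(y)$. It is supported
  on the summands in $Y_y$, and $\sum_y\varphi_y^2=1$. Hence
  \[
  \Phi(x)=\sum_{y\in Y}\varphi_yJ_y^*\,x\,J_y\varphi_y
  \]
  is a u.c.p.\ map $B(H)\to B(H')$.

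  By \eqref{eq:local}, $\Phi(\pi(s))$ equals
  $\langle\zeta_{s\bi},\zeta_\bi\rangle\rho(s)$ on the summand $\bi$.
  This proves (i). Since $J_y\varphi_y^2J_y^*\leq\varphi_y^2$, we have
  $\sum_yJ_y\varphi_y^2J_y^*\leq1$. This proves (iii).

  Finally, $J_y\varphi_y$ agrees with $\varphi_y$ on $E$. So the
  compression of $\Phi(x)$ to $E$ equals the compression of
  $\Psi(x)=\sum_y\varphi_yx\varphi_y$. On the summand $\bi$ we have
  $\Psi(\pi(g))=\langle\zeta_{g\bi},\zeta_\bi\rangle\pi(g)$, and
  therefore $\norm{\Psi(\pi(g))-\pi(g)}\leq|g|\epsilon$. Together with
  \eqref{eq:E} this proves (ii).
\end{proof}

\subsection{From matrix approximations to projections}
\label{subsec:projections}

A C*-algebra containing the compact operators can be quasidiagonal
without being a quasidiagonal set of operators \cite{Brown84}. The trace
estimate in Proposition~\ref{prop:model} is there to exclude this
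possibility.

\begin{lemma}
  \label{lem:rankone}
  Let $A\subset B(H)$ be a nuclear C*-algebra that contains $\Kp(H)$ and
  is generated by a finite set $\Omega=\Omega^*$ of unitaries. Let $e$
  be a rank one projection. Suppose that $\phi_n\colon A\to M_{k_n}(\C)$
  are asymptotically multiplicative u.c.p.\ maps with
  $\norm{\phi_n(e)}\to1$ and $\Tr\phi_n(e)\leq1$. Then $A$ is a
  quasidiagonal set.
\end{lemma}

\begin{proof}
  We may assume that $H$ is infinite dimensional. Fix $\epsilon>0$ and a
  finite rank projection $q\geq e$. It suffices to find a finite rank
  projection $P\geq q$ with $\norm{[P,s]}\leq\sqrt{12\epsilon}$ for
  $s\in\Omega$.

  By the Choi--Effros theorem \cite{CE76}, the quotient map
  $A\to A/\Kp(H)$ has a u.c.p.\ section. Composing the two gives a
  u.c.p.\ map $\theta\colon A\to A$ that vanishes on $\Kp(H)$, with
  $x-\theta(x)$ compact for every $x$. From a quasicentral approximate
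  unit choose a finite rank positive contraction $h$ with $hq=q$ such
  that $h'=(1-h^2)^{1/2}$ satisfies
  \[
  \norm{[h,s]}<\epsilon,\quad\norm{[h',s]}<\epsilon,\quad
  \norm{h'(s-\theta(s))}<\epsilon\qquad(s\in\Omega).
  \]
  Then $\norm{hsh+h'\theta(s)h'-s}<3\epsilon$.

  Let $p$ be the range projection of $h$. On the matrix algebra $pAp$,
  the maps $\phi_n$ are asymptotically close to $*$-homomorphisms. By
  the assumptions on $\phi_n(e)$, these homomorphisms eventually have
  multiplicity one. So there are isometries
  $Z_n\colon pH\to\C^{k_n}$ with $\norm{\phi_n(x)-Z_nxZ_n^*}\to0$ for
  $x\in pAp$. Put
  \[
  z_n=(1-Z_nh^2Z_n^*)^{1/2}=1+Z_n(h'-1)Z_n^*.
  \]
  Then $\norm{z_n-\phi_n(h')}\to0$.

  By Theorem~\ref{thm:V}(iv) there are isometries
  $V_n\colon\C^{k_n}\to H$ with
  $\norm{V_n^*sV_n-\phi_n(\theta(s))}<\epsilon$ for $s\in\Omega$. We
  take their ranges orthogonal to $pH$ and to all the spaces $spH$. Then
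  $U_n=hZ_n^*+V_nz_n$ is an isometry. For $\xi\in qH$ we have
  $U_nZ_n\xi=\xi$, so $U_nU_n^*\geq q$. Moreover,
  \[
  U_n^*sU_n=Z_nhshZ_n^*+z_nV_n^*sV_nz_n.
  \]
  For large $n$ this is within $2\epsilon$ of
  $\phi_n(hsh+h'\theta(s)h')$. It is therefore within $5\epsilon$ of
  $\phi_n(s)$, and within $6\epsilon$ of a unitary. With $P=U_nU_n^*$ it
  follows that $\norm{(1-P)sP}^2\leq12\epsilon$ for all $s\in\Omega$.
  Since $\Omega=\Omega^*$, this gives the required bound on $[P,s]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Quasidiagonality of representations is preserved by direct sums and by
  approximate unitary equivalence. By Theorem~\ref{thm:V}(iii), it
  suffices to treat an irreducible representation $\pi$ on $H$. Let
  $A=\pi(C^*(\Gamma))$, a nuclear C*-algebra. By the usual
  multiplicative domain argument, a sequence of u.c.p.\ maps on $A$ is
  asymptotically multiplicative as soon as the images of the generators
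  are asymptotically unitary.

  Suppose first that $A\cap\Kp(H)=0$. Let $f\in\C[\Gamma]$ and
  $\epsilon>0$, and take $r$ from Proposition~\ref{prop:model}. By
  Proposition~\ref{prop:sparse} there is an $r$-sparse $\pi'\prec\pi$
  with $\norm{\pi'(f)}\geq\norm{\pi(f)}-\epsilon$. Compose the quotient
  map $A\to\pi'(C^*(\Gamma))$ with the map of
  Proposition~\ref{prop:model}. The result is a u.c.p.\ map into a
  matrix algebra that sends the generators within $\epsilon$ of
  unitaries. It decreases the norm of $\pi(f)$ by at most
  $(c(f)+1)\epsilon$. Finite direct sums of such maps satisfy the
  criterion of Theorem~\ref{thm:V}(i). So $\pi$ is quasidiagonal by
  Theorem~\ref{thm:V}(ii).

  Otherwise $A\supset\Kp(H)$. Choose $x\in C^*(\Gamma)$ such that
  $e=\pi(x)$ is a rank one projection. For each $r$,
  Proposition~\ref{prop:sparse} gives an $r$-sparse $\pi'\prec\pi$ with
  $\pi'(x)\neq0$. An irreducible representation of $A$ that does not
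  vanish on $\Kp(H)$ is equivalent to the identity representation. Hence
  $\pi$ itself is $r$-sparse for every $r$.

  Choose $f_n\in\C[\Gamma]$ with $\pi(f_n)\to e$. Apply
  Proposition~\ref{prop:model} to $\pi$ and $f_n$, with
  $\epsilon=1/(nc(f_n))$. The resulting maps $\phi_n$ are asymptotically
  multiplicative, and they satisfy $\norm{\phi_n(e)}\to1$ and
  $\Tr\phi_n(e)\leq1$. By Lemma~\ref{lem:rankone}, $\pi$ is
  quasidiagonal.
\end{proof}

\begin{corollary}
  \label{cor:index}
  The subgroup $W_0$ of Theorem~\ref{thm:W} has index two in $W$ and is
  strongly quasidiagonal. Thus $C^*(W_0)$ is strongly quasidiagonal,
  while $C^*(W_0)\rtimes\Z/2\Z\cong C^*(W)$ has a non-finite quotient.
\end{corollary}

\begin{proof}
  The group $W_0$ is a quotient of a group covered by
  Theorem~\ref{thm:main}, so it is strongly quasidiagonal. Since $W$ is
  not, $\omega\notin W_0$. Hence $W=W_0\rtimes\langle\omega\rangle$.
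\end{proof}

\begin{remark}
  One can see where the construction of Proposition~\ref{prop:model}
  fails for $W$. The two truncations in Step~2 would both have to be
  $\omega$-invariant, and they would have to be identified
  $\omega$-equivariantly. On a finite dimensional subspace of $\ell^2X$
  invariant under $\omega$ and $a$, the trace of $\omega$ is $0$. On one
  that is invariant under $\omega,b,c,d$ and contains $\delta_{x_0}$,
  the trace of $\omega$ is $1$.
\end{remark}

Step~3 of the same proof depends on the fact that any vertex of a path
separates its two ends. This is not available for most other branch
groups.

\begin{question}
  Which contracting self-similar branch groups are strongly
  quasidiagonal?
\end{question}

\end{document}
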